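\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thry}{Theorem}[subsection]
\newtheorem{pr}[thry]{Proposition}
\newtheorem{lm}[thry]{Lemma}
\newtheorem{co}[thry]{Corollary}
\newtheorem{dt}[thry]{Definition}
\newtheorem{re}[thry]{Remark}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill\rule{6pt}{6pt}\par\bigskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\title{A short proof of the Kobayashi-Hitchin correspondence\\
for $PU(2)$-monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

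\setcounter{section}{-1}
\section{Introduction}

This paper gives a short proof of the main result of Teleman's paper [T], the
correspondence between $PU(2)$-monopoles and stable oriented pairs. That result
has three parts, and we prove all of them. On a compact K\"ahler manifold of any
dimension, a rank 2 oriented pair $(\cE,\varphi)$ is polystable exactly when the
projective vortex equation
$$i\Lambda F_h^0+\tfrac12(\varphi\bar\varphi^h)_0=0 \eqno{(V)}$$
has a solution $h$ with prescribed determinant (Theorem \ref{KH}). The resulting
bijection between irreducible solutions and stable pairs is an isomorphism of
real analytic spaces (Theorem \ref{iso}). On a K\"ahler surface, the moduli space
of $PU(2)$-monopoles is the union of two moduli spaces of projective vortices,
which meet in the instantons (Corollary \ref{main}).

The difficult point is the existence of $h$. For $\varphi=0$ it is the rank 2
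case of the theorem of Donaldson [D] and Uhlenbeck-Yau [UY]. In [T] it is quoted
from [OT2], where it is obtained from a modified Donaldson functional by the
method of Bradlow [B] and Simpson [S]. A continuity method covering far more
general pairs is given in [LT2]. In these proofs the failure of an a priori
estimate produces a weakly holomorphic subbundle, and the regularity theorem of
[UY] turns it into a coherent subsheaf. Popovici [P] simplified the proof of that
theorem; his argument works on almost every complex line and ends with
Shiffman's theorem on separately meromorphic functions. For $\varphi=0$ there are
also the recent approaches [JMS], [FXYY] and [WYY2]. The last one is the closest
to ours. It obtains its sheaf by adapting the construction of [UY].

The proof below uses neither the regularity theorem nor any known case of the
correspondence. It also needs no Donaldson functional, heat flow or Uhlenbeck
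compactness. The estimates come from one identity for $\log\Tr f$, where $f$ is
the endomorphism comparing two metrics. We add $\varepsilon f_0$ to $(V)$, and the
new equation is always solvable. If its solutions are unbounded as
$\varepsilon\to0$, then $f/\Tr f$ tends to a projection whose kernel contains
$\varphi$ and violates the stability inequality. For $\varphi\neq0$ this ends the
proof, because the kernel is the line spanned by $\varphi$.

For $\varphi=0$ one more step shows that the kernel is meromorphic. We apply the
same identity to two members of the sequence, and find that the curvature in the
direction where the metrics blow up tends to a \emph{closed} current. The
logarithm of the limiting degenerate metric is then plurisubharmonic up to a
potential, and H\"ormander's $L^2$-estimate gives a holomorphic equation for the
kernel.

This treatment of the limit (sections 1.3 and 1.4) is the part which, to my
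knowledge, is new. The plan of perturbing the equation and extracting a
projection is due to Uhlenbeck and Yau. The perturbation is a fixed determinant
version of the equation of Wang, Yang and Yau [WYY1], [WYY2], and we solve it by
their continuity method. Lemma \ref{id} is the exact form of a familiar
inequality ([Siu], [S]), and the use of a trace as a distance in Lemma \ref{cpt}
comes from [D]. The passage from plurisubharmonic functions to analytic sets is
Bombieri's [Bo]. A different construction of the destabilizing sheaf, on
algebraic surfaces and based on Uhlenbeck's gauge fixing, was given by Weinkove
[We]. Lemma \ref{stab} is from [OT2], the comparison of local models follows
the pattern of [M], [LT1], [OT1], and the decoupling goes back to Witten [Wi]
and [OT2]. These three steps are proved here as well.

The paper has two parts. The first contains the analysis of metrics on a rank 2
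bundle, and the second deduces the correspondence. We take for granted linear
elliptic theory, the basic facts on Chern connections and currents, and the
definition of the moduli spaces by slices. The only further ingredient is the
H\"ormander-Bombieri theorem stated in section 1.4, which is used only for
$\varphi=0$.

\section{Hermitian metrics on rank 2 bundles}

\subsection{Two curvature formulae}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, let
$\cE$ be a holomorphic bundle of rank 2, and let $l$ be a Hermitian metric in
$\det\cE$. \emph{All metrics in $\cE$ are assumed to have determinant $l$.} We fix
one of them, $H$. The others are $h=Hf:=H(f\cdot,\cdot)$, where $f$ is positive,
$H$-Hermitian and of determinant 1. Their Chern curvatures are
\begin{equation}\label{curv}
F_h=F_H+\db(f^{-1}\partial_Hf).
\end{equation}
The index $0$ denotes the trace-free part, and $v\bar w^h:=h(\cdot,w)v$. We put
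$$K_h:=i\Lambda F_h^0,\qquad P:=i\Lambda\db\partial .$$
For a real function $u$ we have $\int Pu=0$, and $Pu\ge0$ at a maximum.
Endomorphisms carry the Hilbert-Schmidt norm, $L^p_r$ is the Sobolev space with
$r$ derivatives in $L^p$, and $C$ denotes constants independent of the indices of
a sequence.

\begin{lm}\label{id}
Let $H$ and $h=Hf$ be any two metrics. Put $\tau:=\Tr f$, $q:=f/\tau$ and
$e:=|(\db q)q^{-1/2}|_H^2$. Then
\begin{equation}\label{basic}
P\log\tau+e=\Tr\bigl(q(K_h-K_H)\bigr),\qquad
e\ge|\db q|_H^2,\qquad e\ge|\db q|_h^2 .
\end{equation}
\end{lm}
\pf The form $\gamma:=f^{-1}\partial_Hf=q^{-1}\partial_Hq+\partial\log\tau$
satisfies $\partial\log\tau=\Tr(q\gamma)$. By (\ref{curv}) and $\Tr\db q=0$,
$$\db\partial\log\tau=\Tr\bigl(q(F_h-F_H)\bigr)
+\Tr(\db q\wedge q^{-1}\partial_Hq).$$
Apply $i\Lambda$. The last term becomes $-e$, and $F_h-F_H$ is trace-free. The
inequalities follow from $0<q<1$ and
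$|\db q|_h=|q^{1/2}(\db q)q^{-1/2}|_H$.
\qed

Note that $\tau\ge2$ and $\det q=\tau^{-2}$. Moreover $q$ is Hermitian for both
metrics, so $e$ controls the full covariant derivative of $q$ for either of the
two Chern connections.

We normalize the degree of a line bundle as $\int i\Lambda F$, and put
$\mu:=\frac12\deg\det\cE$. An invertible subsheaf $\cS\subset\cE$ is
\underline{saturated} if the inclusion vanishes only on a set $Z$ of codimension
at least 2. Dividing by the divisor of zeros, one embeds any invertible subsheaf
in a saturated one, and this does not lower the degree. In particular a section
$\varphi\ne0$ lies in a unique saturated $\cS$, namely $\cO(D_\varphi)$, where
$D_\varphi$ is the divisorial part of its zero locus.

Let $\Pi$ be the $H$-orthogonal projection onto a saturated $\cS$. On
$X\setminus Z$ the Gauss-Codazzi formula for the induced metric reads
\begin{equation}\label{GC}
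iF_\cS=\Tr(\Pi\,iF_H)-\eta,\qquad \eta\ge0,\qquad \Lambda\eta=|\db\Pi|_H^2 .
\end{equation}
Since $Z$ contains no divisor, this form is integrable and represents
$2\pi c_1(\cS)$, by the Poincar\'e-Lelong formula. This gives the usual degree
formula ([K], [S])
\begin{equation}\label{deg}
\deg\cS-\mu=\int_X\bigl(\Tr(\Pi K_H)-|\db\Pi|_H^2\bigr).
\end{equation}

\subsection{The perturbed vortex equation}

For a smooth $H$-Hermitian endomorphism $Q\ge0$ consider the equation
$$K_h+(Qf)_0=0,\qquad h=Hf. \eqno{(V_Q)}$$
Since $\varphi\bar\varphi^h=(\varphi\bar\varphi^H)f$, the choice
$Q=\frac12\varphi\bar\varphi^H$ gives $(V)$.

The Cayley-Hamilton identity $f^2=\tau f-1$ gives
$f(q-\frac12)=\frac12f-\tau^{-1}$. For a solution of $(V_Q)$ we have
$\Tr(qK_h)=-\Tr(Qf(q-\frac12))$, so (\ref{basic}) becomes
\begin{equation}\label{est}
P\log\tau+e+\tfrac12\Tr(Qf)=\frac{\Tr Q}{\tau}-\Tr(qK_H)\le C,
\end{equation}
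where $C$ depends only on $H$ and on a bound for $Q$. Evaluating at a maximum of
$\tau$, we obtain
\begin{equation}\label{max}
Q\ge\varepsilon>0\quad\Longrightarrow\quad\varepsilon\tau\le2C .
\end{equation}

\begin{lm}\label{cpt}
Let $Q_k\to Q$ in $\mathcal C^\infty$, and let $Hf_k$ solve $(V_{Q_k})$. If
$\Tr f_k\le C$, then a subsequence converges in $\mathcal C^\infty$ to a solution
of $(V_Q)$.
\end{lm}
\pf The $f_k^{\pm1}$ and $K_{Hf_k}$ are uniformly bounded. Integrating
(\ref{est}) bounds $q_k$ in $L^2_1$. After passing to a subsequence, $q_k$ and
hence $f_k=q_k/\sqrt{\det q_k}$ converge almost everywhere. The bounded functions
$\sigma_{jk}:=\log(\frac12\Tr f_j^{-1}f_k)\ge0$ therefore tend to $0$ in $L^1$ as
$j,k\to\infty$. By Lemma \ref{id} they satisfy $P\sigma_{jk}\le C$, so the mean
value inequality gives
$\sup\sigma_{jk}\le C(\delta^{-2n}\|\sigma_{jk}\|_{L^1}+\delta^2)$ for all small
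$\delta>0$. Thus $\sigma_{jk}\to0$ uniformly, and $f_k$ converges uniformly.

By (\ref{curv}) we have $|i\Lambda\db\partial_Hf_k|\le C(1+|\nabla f_k|^2)$. Fix
$p>2n$ and put $w:=f_k-f_j$. The elliptic $L^p$-estimate and the
Gagliardo-Nirenberg inequality give
$$\|w\|_{L^p_2}\le C\|\nabla w\|_{L^{2p}}^2+C_j
\le C'\|w\|_{L^\infty}\|w\|_{L^p_2}+C_j ,$$
where only $C_j$ depends on $j$. Fix $j$ so large that
$C'\|w\|_{L^\infty}\le\frac12$ for all $k\ge j$. Then $f_k$ is bounded in
$L^p_2\subset\mathcal C^{1,1-2n/p}$, and Schauder estimates bound all higher
derivatives.
\qed

Next we linearize at a solution $h=Hf$. The other metrics are $he^s$, with $s$
trace-free and $h$-Hermitian, and
$$\Phi(s):=e^{s/2}\bigl(K_{he^s}+(Qfe^s)_0\bigr)e^{-s/2}$$
is again trace-free and $h$-Hermitian. As $\Phi(0)=0$, the derivative of $\Phi$
at $0$ is
$$Ls=i\Lambda\db\partial_hs+(Qfs)_0 .$$

\begin{lm}\label{lin}
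Suppose that no non-zero parallel trace-free $h$-Hermitian $s$ satisfies $sQ=0$.
Then $L:L^2_{r+1}\to L^2_{r-1}$ is an isomorphism.
\end{lm}
\pf The operator $L$ has the symbol of a Laplacian, hence index $0$. We have
$\int\Tr(sLs)=\|\partial_hs\|_h^2+\int\Tr(sQfs)$, and $Qf$ is $h$-Hermitian and
semipositive. So $Ls=0$ implies that $s$ is parallel and $sQ=0$.
\qed

\begin{pr}\label{solv}
If $Q$ is everywhere positive definite, then $(V_Q)$ has a smooth solution.
\end{pr}
\pf Choose a constant $c$ with $c-K_H>0$ and put $Q_t:=(1-t)(c-K_H)+tQ$. These
endomorphisms are uniformly positive for $t\in[0,1]$, and $f=1$ is a solution for
$t=0$. The set of $t$ for which there is a smooth solution is open by Lemma
\ref{lin}, the implicit function theorem and elliptic regularity. It is closed by
(\ref{max}) and Lemma \ref{cpt}.
\qed

\subsection{Unbounded sequences of solutions}

Let $\varphi\in H^0(\cE)$ and $\varepsilon_k\searrow0$. Choose solutions
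$h_k=Hf_k$ of $(V_{Q_k})$ for
$$Q_k:=\tfrac12\varphi\bar\varphi^H+\varepsilon_k ,$$
and let $\tau_k$, $q_k$, $e_k$ be as in Lemma \ref{id}. In this section and the
next we assume that $\max\tau_k\to\infty$, and we pass to subsequences without
changing the notation.

\begin{pr}\label{limit}
Along a subsequence, $u_k:=\log\tau_k-\max\log\tau_k$ converges in $L^1$ to a
function $u$, and $q_k\to1-\Pi$ almost everywhere. Here $\Pi\in L^2_1$ is an
$H$-orthogonal projection of rank 1 with
\begin{equation}\label{destab}
\Pi\varphi=\varphi,\qquad
\int_X\bigl(\Tr(\Pi K_H)-|\db\Pi|_H^2\bigr)\ge0 .
\end{equation}
\end{pr}
\pf By (\ref{est}) we have $Pu_k\le C$. Since $\int Pu_k=0$, the $Pu_k$ are
bounded in $L^1$. Since $\max u_k=0$, Green's formula bounds $\int u_k$. The Green
operator is compact on $L^1$, so we may assume that $u_k\to u$ in $L^1$ and
almost everywhere. In particular $\tau_k\to\infty$ almost everywhere.

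Integrating (\ref{est}) gives
\begin{equation}\label{int}
\int|\db q_k|_H^2+\frac14\int\tau_kH(q_k\varphi,\varphi)
\le\int\frac{\Tr Q_k}{\tau_k}-\int\Tr(q_kK_H)\le C .
\end{equation}
Hence we may assume that $q_k$ converges weakly in $L^2_1$ and almost everywhere.
The limit is Hermitian with trace $1$ and determinant $\lim\tau_k^{-2}=0$, so it
has the form $1-\Pi$. Fatou's lemma, applied to the second term of (\ref{int}),
shows that $(1-\Pi)\varphi=0$. Finally, the middle expression in (\ref{int}) tends
to $\int\Tr(\Pi K_H)$ by dominated convergence, and the first term is weakly lower
semicontinuous.
\qed

\begin{pr}\label{sheaf}
Almost everywhere, $\Pi$ is the projection onto a saturated invertible subsheaf
$\cS\subset\cE$. This subsheaf contains $\varphi$, and $\deg\cS\ge\mu$.
\end{pr}

The second assertion follows from the first by (\ref{destab}) and (\ref{deg}). If
$\varphi\ne0$, the first assertion is immediate from $\Pi\varphi=\varphi$, with
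$\cS=\cO(D_\varphi)$. It remains to prove it for $\varphi=0$.

\subsection{The case $\varphi=0$}

The equation now reads
\begin{equation}\label{kappa}
K_{h_k}=\kappa_k(1-2q_k),\qquad\kappa_k:=\tfrac12\varepsilon_k\tau_k ,
\end{equation}
and $0<\kappa_k\le C$ by (\ref{max}). Write $F_k:=F_{h_k}$. By Chern-Weil theory,
the difference $\|F_h\|_h^2-\|\Lambda F_h\|_h^2$ of squared $L^2$-norms does not
depend on $h$: it is a multiple of $\int\Tr(F_h\wedge F_h)\wedge\omega^{n-2}$, and
it is zero if $n=1$. Hence $\|F_k\|_{h_k}\le C$, and we may assume that
$$\int\kappa_k\to\kappa\in\R,\qquad
\Tr(q_k\,iF_k)\to\theta\quad\hbox{weakly in }L^2,$$
where $\theta$ is a real $(1,1)$-form.

We shall use the following observation twice. Let $R\ge0$ be a nowhere zero
$H$-Hermitian endomorphism with $\Tr(R(1-\Pi))>0$ almost everywhere, and put
$r_k:=Rq_k/\Tr(Rq_k)$. Like $q_k$, this endomorphism is $h_k$-Hermitian,
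semipositive and of trace 1. Since $q_k$ tends to a projection,
\begin{equation}\label{align}
\Tr(r_kq_k)=\frac{\Tr(Rq_k^2)}{\Tr(Rq_k)}\longrightarrow1
\end{equation}
almost everywhere, with values in $[0,1]$. As
$|r_k-q_k|_{h_k}^2\le2-2\Tr(r_kq_k)$, dominated convergence and the bound on
$\|F_k\|_{h_k}$ give
\begin{equation}\label{theta}
\Tr(r_k\,iF_k)\longrightarrow\theta\quad\hbox{as currents.}
\end{equation}
The same holds on $B\times\C$, for $B\subset X$ open, if $R$ depends on an extra
variable $w\in\C$ and everything else is pulled back from $B$.

\begin{lm}\label{closed}
The current $\theta$ is closed.
\end{lm}
\pf Fix $j$ and take $R=f_j^{-1}$. Then $r_k$ is the endomorphism $q$ of Lemma
\ref{id} for the pair of metrics $(h_j,h_k)$. Integrating (\ref{basic}) for this
pair and using (\ref{kappa}), we find
$$\|\db r_k\|_{h_k}^2\le\int\kappa_k\bigl(1-2\Tr(r_kq_k)\bigr)
+\int\kappa_j\bigl(2\Tr(r_kq_j)-1\bigr).$$
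The first integral tends to $-\kappa$ by (\ref{align}). In the second we have
$\Tr(r_kq_j)\le1$, since both factors are $h_j$-Hermitian, positive and of trace
1. Therefore
$$\limsup_{k\to\infty}\|\db r_k\|_{h_k}^2\le\delta_j:=\int\kappa_j-\kappa .$$
By the Bianchi identity $d\Tr(r_kF_k)=\Tr(\nabla_{h_k}r_k\wedge F_k)$, and the
$L^1$-norm of this form is at most $C\|\db r_k\|_{h_k}\|F_k\|_{h_k}$. By
(\ref{theta}) we get $|\langle d\theta,\chi\rangle|\le C\sqrt{\delta_j}\sup|\chi|$
for every test form $\chi$. Now $\theta$ does not depend on $j$, and
$\delta_j\to0$.
\qed

Let $B$ be a small coordinate ball, and trivialize $\cE$ holomorphically near
$\bar B$. Only countably many lines in $\C^2$ can equal $\im\Pi(x)$ on a set of
positive measure. After a constant change of frame we may therefore write
$\im\Pi(x)=\C\cdot(\zeta(x),1)$ almost everywhere, with $\zeta:B\to\C$ measurable.

\begin{lm}\label{psh}
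There is a plurisubharmonic function $\psi$ on $B\times\C$ which is almost
everywhere of the form $\psi(x,w)=b(x)+\log|w-\zeta(x)|^2$, with $b$ finite.
\end{lm}
\pf Consider the holomorphic section $v:=(w,1)$ over $B\times\C$, and take
$R=v\bar v^H$. Then $r_k$ is the $h_k$-orthogonal projection onto $\C v$. The
function
$$\psi_k:=u_k+\log H(q_kv,v)$$
differs from $\log|v|_{h_k}^2$ by a constant. So the Gauss-Codazzi formula
(\ref{GC}) gives $i\partial\db\psi_k\ge-\Tr(r_k\,iF_k)$.

If $\xi$ is a unit eigenvector for the larger eigenvalue of $q_k(x)$, then
$\frac12|H(v,\xi)|^2\le H(q_kv,v)\le|v|_H^2$. Here $H(v,\xi)=c_1w+c_2$, with
$|c_1|+|c_2|$ between two fixed positive constants. Integrating first in $w$, we
see that $\log H(q_kv,v)$ is bounded in $L^2_{\rm loc}$. It converges almost
everywhere, hence in $L^1_{\rm loc}$. Thus $\psi_k$ tends in $L^1_{\rm loc}$ to
$$\psi_\infty:=u+\log|(1-\Pi)v|_H^2
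=u+\log|(1-\Pi)(1,0)|_H^2+\log|w-\zeta|^2 ,$$
and $i\partial\db\psi_\infty\ge-\theta$ by (\ref{theta}). By Lemma \ref{closed} we
can write $\theta=i\partial\db\rho$ on $B$ with $\rho$ real, and
$\rho\in L^2_{\rm loc}$ because $P\rho\in L^2$. Then $\psi_\infty+\rho$ agrees
almost everywhere with a plurisubharmonic function.
\qed

We now use a standard consequence of the $L^2$-estimate for $\db$.

\medskip\noindent
{\bf H\"ormander-Bombieri theorem} ([Bo]; [H], Theorems 4.4.4 and 4.4.5).
{\it Let $\phi\not\equiv-\infty$ be plurisubharmonic on a pseudoconvex domain
$\Omega\subset\C^d$. There is a holomorphic function $G\not\equiv0$ on $\Omega$
with $\int_\Omega|G|^2e^{-\phi}(1+|z|^2)^{-3d}<\infty$.}

\medskip\noindent
{\bf Proof of Proposition \ref{sheaf} for $\varphi=0$: }
Put $N:=3(n+1)$, and apply this theorem to $\phi=N\psi$ on $B\times\C$. By Fubini's
theorem, for almost every $x$,
$$\int_\C\frac{|G(x,w)|^2}{|w-\zeta(x)|^{2N}(1+|w|^2)^N}<\infty .$$
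Convergence at infinity forces $G(x,\cdot)$ to be a polynomial of degree $<2N$.
Convergence at $\zeta(x)$ forces it to vanish there to order $\ge N$. The Taylor
coefficients of $G$ in $w$ are holomorphic in $x$, so $G\in\cO(B)[w]$ and
$\deg_wG<2N$.

Over the field of fractions of $\cO(B)$, write $G=c\prod G_\nu^{d_\nu}$ with
distinct monic irreducible $G_\nu$. The discriminant of $\prod G_\nu$ is not zero,
so $\prod G_\nu(x,\cdot)$ has simple roots for almost every $x$. Hence $\zeta(x)$
is almost always a root of a factor with $d_\nu\ge N$. Since
$\sum d_\nu\deg G_\nu<2N$, there is only one such factor, and it is linear. Thus
$\zeta$ agrees almost everywhere with a meromorphic function.

Write this function locally as $g_1/g_2$ with $g_1$, $g_2$ coprime. The
holomorphic section $(g_1,g_2)$ spans $\im\Pi$ almost everywhere and vanishes only
in codimension $\ge2$. Two local sections with these properties differ by a unit,
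so together they generate the required subsheaf $\cS$.
\qed

\section{Oriented pairs, vortices and $PU(2)$-monopoles}

\subsection{The stability condition}

Let $E$ be a differentiable bundle of rank 2 on $X$, and $\cL$ a holomorphic
structure in $\det E$. An \underline{oriented pair} of type $(E,\cL)$ consists of a
holomorphic structure $\cE$ in $E$ inducing $\cL$ and a section
$\varphi\in H^0(\cE)$. Isomorphisms are given by $\cG^\C:=\Gamma(X,SL(E))$.
Reflexive sheaves of rank 1 are invertible, so the definition of stability in [T]
reads as follows.

\begin{dt}
The pair $(\cE,\varphi)$ is \underline{stable} in either of two cases:
\begin{itemize}
\item[I.] $\max(\mu,\sup_\cF\deg\cF)<\inf_{\cF\ni\varphi}(2\mu-\deg\cF)$, where
$\cF$ runs over invertible subsheaves of $\cE$;
\item[II.] $\cE=\cE_1\oplus\cE_2$ is a sum of line bundles,
$0\ne\varphi\in H^0(\cE_1)$ and $\deg\cE_1<\mu$.
\end{itemize}
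It is \underline{polystable} if it is stable, or if $\varphi=0$ and $\cE$ is a sum
of two line bundles of degree $\mu$.
\end{dt}

\begin{lm}\label{stab}
The pair $(\cE,\varphi)$ is stable if and only if $\deg\cS<\mu$ for every
saturated invertible subsheaf $\cS$ containing $\varphi$.
\end{lm}
\pf If $\cE$ has invertible subsheaves, then the supremum in I is attained.
Indeed, by (\ref{GC}) and (\ref{deg}), a lower bound for the degree of a saturated
$\cS$ bounds $F_\cS$ in $L^1$. This leaves finitely many possibilities for the
integral class $c_1(\cS)\in H^2(X,\R)$. The case $\varphi=0$ follows.

Let $\varphi\ne0$ and $\cS=\cO(D_\varphi)$. The right hand side of I is
$2\mu-\deg\cS$, and in II we have $\cE_1=\cS$. So both conditions imply
$\deg\cS<\mu$. Conversely, suppose that $\deg\cS<\mu$ and that I fails. Then some
$\cF$ has $\deg\cF\ge2\mu-\deg\cS>\deg\cS$. The wedge product
$\cS\otimes\cF\to\cL$ is therefore non-zero. Its divisor of zeros has degree
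$\le0$, so it is empty. Hence $\cE=\cS\oplus\cF$, and II holds.
\qed

\subsection{Stable pairs and projective vortices}

\begin{thry}\label{KH}
Let $(\cE,\varphi)$ be a rank 2 oriented pair on a compact K\"ahler manifold, and
$l$ a Hermitian metric in $\cL$. The equation $(V)$ has a solution $h$ with
$\det h=l$ if and only if the pair is polystable. For a stable pair the solution
is unique.
\end{thry}
\pf \emph{Existence.} Let the pair be stable, and take the metrics $h_k$ of
section 1.3, which exist by Proposition \ref{solv}. If $\max\tau_k\to\infty$, then
Proposition \ref{sheaf} contradicts Lemma \ref{stab}. So a subsequence is bounded,
and Lemma \ref{cpt} gives a solution.

If $\varphi=0$ and $\cE$ is a sum of line bundles of degree $\mu$, choose $H$
diagonal. Then $K_H={\rm diag}(y,-y)$ with $\int y=0$. Solve $Pu=-y$ and take
$f={\rm diag}(e^u,e^{-u})$.

\emph{Necessity.} Let $H$ be a solution, and apply (\ref{deg}) to a saturated
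$\cS$ containing $\varphi$. This gives
$$\deg\cS-\mu=-\tfrac14\|\varphi\|_H^2-\|\db\Pi\|_H^2 .$$
If the pair is not stable, the right hand side vanishes for some $\cS$. Then
$\varphi=0$, and $\Pi$ is holomorphic, so it extends across $Z$. Being Hermitian,
it is parallel, and it splits $\cE$ into line bundles of degree $\mu$.

\emph{Uniqueness.} Let $H$ and $Hf$ be solutions, and put
$Q=\frac12\varphi\bar\varphi^H$. Integrating (\ref{basic}) gives
$$\int e+\int\Tr\bigl(Q(f-1)(q-\tfrac12)\bigr)=0 .$$
The eigenvalues of $f$ are reciprocal, so $(f-1)(q-\frac12)$ is positive definite
wherever $f\ne1$. Both integrals therefore vanish. Thus $q$ is parallel, and so is
$f$. If $f\ne1$, it follows that $\varphi=0$ and that the eigenbundles of $f$ split
$\cE$ holomorphically. In that case the pair is not stable.
\qed

We turn to moduli spaces. Fix $H$, and let $\mathcal C$ be the affine space of
pairs $(A,\varphi)$, where $\varphi\in A^0(E)$ and $A$ is a unitary connection
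inducing the Chern connection of $(\cL,l)$. Identifying $A$ with $\db_A$, we let
$\cG^\C$ act by $g\cdot(\db_A,\varphi)=(g\db_Ag^{-1},g\varphi)$. Put
$\cG:=\Gamma(X,SU(E))$ and
$$J(A,\varphi):=(F_A^{02},\db_A\varphi),\qquad
m(A,\varphi):=i\Lambda F_A^0+\tfrac12(\varphi\bar\varphi^H)_0 .$$
The zero set $Z(J)$ is the set of oriented pairs. A pair is \underline{simple} if
its stabilizer in $\cG^\C$ lies in $\{\pm1\}$. It is \underline{irreducible} if no
non-zero parallel section of $su(E)$ annihilates $\varphi$.

As usual, $\mathcal C$ is completed in $L^2_r$ and the groups in $L^2_{r+1}$, with
$r$ large, and points of the moduli spaces are represented by smooth pairs. The
moduli space $\cM^s(E,\cL)$ of simple oriented pairs and the moduli space
$Z(J,m)^{ir}/\cG$ of irreducible vortices carry their standard, possibly
non-reduced, analytic structures ([LT1], [OT2]). A chart at $[p]$ is obtained from
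a slice, that is, an analytic submanifold through $p$ which is invariant under the
stabilizer and whose tangent space is complementary to that of the orbit. One
takes the analytic subspace of the slice defined by the equations and divides by
the stabilizer. By the inverse function theorem the choice of slice is
immaterial.

\begin{thry}\label{iso}
The stable pairs form an open subspace $\cM^{st}(E,\cL)$ of $\cM^s(E,\cL)$, and
$(A,\varphi)\mapsto(\db_A,\varphi)$ induces an isomorphism of real analytic spaces
$$Z(J,m)^{ir}/\cG\ \simeq\ \cM^{st}(E,\cL).$$
\end{thry}
\pf For $p=(A,\varphi)\in Z(J)$, $g\in\cG^\C$ and $h:=Hg^*g$ we have
\begin{equation}\label{gauge}
m(g\cdot p)=g\bigl(K_h+\tfrac12(\varphi\bar\varphi^h)_0\bigr)g^{-1}.
\end{equation}
By Theorem \ref{KH}, the $\cG^\C$-orbit of a stable pair therefore meets $Z(m)$ in
exactly one $\cG$-orbit.

A point $p\in Z(J,m)$ is stable if and only if it is irreducible. Indeed, a
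non-zero parallel section of $su(E)$ is invertible and splits $\cE$
holomorphically. If it annihilates $\varphi$, then $\varphi=0$ and $p$ is not
stable. Conversely, if $p$ is not stable, we found above that $\varphi=0$ and that
there is a parallel section $i(\Pi-\frac12)$.

Let $p\in Z(J,m)^{ir}$. If $g\in\cG^\C$ fixes $p$, then $g$ is unitary by
uniqueness. So $g-g^{-1}$ is a parallel section of $su(E)$ annihilating $\varphi$,
and $g=\pm1$. Thus stable pairs are simple, and our map is an injection into
$\cM^s(E,\cL)$ whose image is the stable locus. It remains to show that it is a
local isomorphism at $[p]$.

The infinitesimal action $Ds=(-\db_As,s\varphi)$ of $\cG^\C$ is injective, and
$D^*D$ is elliptic. Hence $T_p\mathcal C=\im D\oplus\cN$ with $\cN:=\ker D^*$, and
$p+\cN$ is a slice for $\cG^\C$. Let $s$ now run over the trace-free Hermitian
endomorphisms. These form a complement of $A^0(su(E))$ in $A^0(sl(E))$, so
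$$(s,v)\longmapsto e^{s/2}\cdot(p+v),\qquad v\in\cN,$$
parametrizes a slice for $\cG$ near $(0,0)$. By (\ref{gauge}), the $s$-derivative
of $m$ on this slice at $(0,0)$ is the operator $L$ for
$Q=\frac12\varphi\bar\varphi^H$. It is invertible by Lemma \ref{lin}, because $p$ is
irreducible. By the analytic implicit function theorem, the subspace $m=0$ of the
slice is a smooth graph $s=s(v)$. On this graph
$$J\bigl(e^{s(v)/2}\cdot(p+v)\bigr)=e^{s(v)/2}\cdot J(p+v),$$
and $e^{s(v)/2}$ acts as an analytic family of invertible linear maps. The two
charts are therefore defined by the same ideal on $\cN$, with the same action of
the stabilizer. In the coordinate $v$ our map is the identity.
\qed

\subsection{$PU(2)$-monopoles on K\"ahler surfaces}

Let $X$ be a compact K\"ahler surface with canonical bundle $K_X$, and let $c$ be
the Chern connection in $K_X$. We use the setting of [T], section 2.3. A Hermitian
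bundle $E$ of rank 2 and the canonical $Spin^c$-structure determine a
$Spin^{U(2)}(4)$-structure $\sigma$. Its determinant line bundle is
$\det E\otimes K_X$, and its spinor bundles are
$$(\Lambda^{00}\oplus\Lambda^{02})\otimes W,\qquad\Lambda^{01}\otimes W,
\qquad\hbox{where }W:=E\otimes K_X .$$
Fix an integrable unitary connection $a$ in $\det E\otimes K_X$, and let $\cL$ be
the holomorphic structure in $\det E$ given by $a\otimes\bar c$. The unknowns are a
unitary connection $A$ in $W$ with determinant $a\otimes c$, and a spinor
$\varphi+\alpha\in A^0(W)\oplus A^{02}(W)$. The Dirac operator is
$\sqrt2(\db_A+\db_A^*)$. Written in components, the $PU(2)$-monopole equations are
$$\left\{\begin{array}{l}
\db_A\varphi+\db_A^*\alpha=0,\\[2pt]
F_A^{02}=\frac12(\alpha\bar\varphi)_0,\\[2pt]
i\Lambda F_A^0+\frac12(\varphi\bar\varphi)_0
-\frac12*(\alpha\wedge\bar\alpha)_0=0 .
\end{array}\right.\eqno{(SW^\sigma_a)}$$
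Let $\cM^\sigma_a$ be the space of solutions modulo $\Gamma(X,SU(W))$.

\begin{thry}\label{dec}
The pair $(A,\varphi+\alpha)$ solves $(SW^\sigma_a)$ if and only if $F_A^{02}=0$ and
one of the following holds:
\begin{itemize}
\item[1)] $\alpha=0$, \ $\db_A\varphi=0$, \
$i\Lambda F_A^0+\frac12(\varphi\bar\varphi)_0=0$;
\item[2)] $\varphi=0$, \ $\partial_A\alpha=0$, \
$i\Lambda F_A^0-\frac12*(\alpha\wedge\bar\alpha)_0=0$.
\end{itemize}
\end{thry}
\pf On $A^{02}(W)$ we have $\db_A^*=-i\Lambda\partial_A$, and $\Lambda$ is an
isomorphism on $(1,2)$-forms. So $\db_A^*\alpha=0$ is equivalent to
$\partial_A\alpha=0$, and the conditions are sufficient. Conversely, apply $\db_A$
to the first equation and substitute the second:
\begin{equation}\label{T}
T\alpha:=\db_A\db_A^*\alpha+\tfrac12(\alpha\bar\varphi)_0\varphi=0 .
\end{equation}
In a unit frame of $\Lambda^{02}$ we have
$$\langle(\alpha\bar\varphi)_0\varphi,\alpha\rangle
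=|\varphi|^2|\alpha|^2-\tfrac12|\langle\alpha,\varphi\rangle|^2
\ge\tfrac12|\varphi|^2|\alpha|^2 .$$
Taking the $L^2$-product of (\ref{T}) with $\alpha$ gives $\db_A^*\alpha=0$ and
$|\varphi||\alpha|=0$. Hence $F_A^{02}=0$ and $\db_A\varphi=0$. If the holomorphic
section $\varphi$ is not zero, it is non-zero on a dense set, and so $\alpha=0$.
\qed

\begin{co}\label{main}
The moduli space $\cM^\sigma_a$ is the union of the Zariski closed subspaces
$(\cM^\sigma_a)_{\alpha=0}$ and $(\cM^\sigma_a)_{\varphi=0}$. Their intersection is
the Donaldson space of connections with $(F_A^0)^+=0$. For their irreducible parts
there are canonical isomorphisms of real analytic spaces
$$(\cM^\sigma_a)^{ir}_{\alpha=0}\simeq
\cM^{st}(E\otimes K_X,\cL\otimes K_X^{\otimes2}),\qquad
(\cM^\sigma_a)^{ir}_{\varphi=0}\simeq\cM^{st}(E^\vee,\cL^\vee).$$
\end{co}
\pf The conditions $\alpha=0$ and $\varphi=0$ are linear and gauge invariant, so
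they define closed analytic subspaces. These cover $\cM^\sigma_a$ by Theorem
\ref{dec}. When both conditions hold, the equations reduce to $(F_A^0)^+=0$.

For $\alpha=0$ the system $(SW^\sigma_a)$ is exactly the system $J=0$, $m=0$ for
the bundle $W$. For $\varphi=0$ use the real affine isomorphism
$$(A,\alpha)\longmapsto(A',\varphi'):=(\bar A\otimes c,\bar\alpha),\qquad
\bar\alpha\in A^{20}(W^\vee)=A^0(E^\vee).$$
It is compatible with the gauge groups, and $A'$ induces $\cL^\vee$ in
$\det E^\vee$. Moreover
$$F_{A'}^0=-(F_A^0)^t,\qquad
\db_{A'}\varphi'=\overline{\partial_A\alpha},\qquad
\varphi'\bar\varphi'=\bigl(*(\alpha\wedge\bar\alpha)\bigr)^t .$$
So, up to a fixed linear isomorphism of the target, the system becomes $J=0$,
$m=0$ for $E^\vee$. In both cases Theorem \ref{iso} gives the isomorphism.
\qed

\begin{re}
Away from the Donaldson space the two pieces are open analytic subspaces of
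$\cM^\sigma_a$, including their nilpotent structure.
\end{re}
Indeed, at a solution with $\varphi\ne0$ the self-adjoint elliptic operator $T$ of
(\ref{T}) is positive, so it is invertible at all nearby configurations. Since
$$T\alpha=\db_A(\db_A\varphi+\db_A^*\alpha)
-\bigl(F_A^{02}-\tfrac12(\alpha\bar\varphi)_0\bigr)\varphi ,$$
the equation $\alpha=0$ belongs there to the ideal generated by $(SW^\sigma_a)$.
The case $\alpha\ne0$ follows by conjugation.

\section*{References}
\begingroup
\parindent 0cm
\parskip 4pt

[Bo] Bombieri, E.: {\it Algebraic values of meromorphic maps}, Invent. Math. 10,
267-287 (1970)

[B] Bradlow, S. B.: {\it Special metrics and stability for holomorphic bundles
with global sections}, J. Diff. Geom. 33, 169-214 (1991)

[D] Donaldson, S. K.: {\it Anti self-dual Yang-Mills connections over complex
algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. (3) 50,
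1-26 (1985)

[FXYY] Fan, J.; Xiong, Z.; Yang, X.; Yau, S.-T.: {\it Iterative construction of
Hermitian-Einstein metrics on stable bundles}, arXiv:2606.30121

[H] H\"ormander, L.: {\it An introduction to complex analysis in several
variables}, third edition, North-Holland 1990

[JMS] Jonsson, M.; McCleerey, N.; Shivaprasad, S.: {\it Geodesic rays in the
Donaldson-Uhlenbeck-Yau theorem}, arXiv:2210.09246

[K] Kobayashi, S.: {\it Differential geometry of complex vector bundles},
Princeton University Press 1987

[LT1] L\"ubke, M.; Teleman, A.: {\it The Kobayashi-Hitchin correspondence}, World
Scientific 1995

[LT2] L\"ubke, M.; Teleman, A.: {\it The universal Kobayashi-Hitchin
correspondence on Hermitian manifolds}, arXiv:math/0402341

[M] Miyajima, K.: {\it Kuranishi families of vector bundles and algebraic
description of the moduli space of Einstein-Hermitian connections}, Publ. RIMS
Kyoto Univ. 25, 301-320 (1989)

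[OT1] Okonek, Ch.; Teleman, A.: {\it The coupled Seiberg-Witten equations,
vortices, and moduli spaces of stable pairs}, Int. J. Math. 6, 893-910 (1995)

[OT2] Okonek, Ch.; Teleman, A.: {\it Quaternionic monopoles}, Commun. Math. Phys.
180, 363-388 (1996)

[P] Popovici, D.: {\it A simple proof of a theorem by Uhlenbeck and Yau},
arXiv:math/0311031

[S] Simpson, C. T.: {\it Constructing variations of Hodge structure using
Yang-Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1,
867-918 (1988)

[Siu] Siu, Y.-T.: {\it Lectures on Hermitian-Einstein metrics for stable bundles
and K\"ahler-Einstein metrics}, DMV Seminar 8, Birkh\"auser 1987

[T] Teleman, A.: {\it Non-abelian Seiberg-Witten theory and stable oriented
pairs}, arXiv:alg-geom/9609020

[UY] Uhlenbeck, K.; Yau, S.-T.: {\it On the existence of Hermitian-Yang-Mills
connections in stable vector bundles}, Comm. Pure Appl. Math. 39, S257-S293 (1986)

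[WYY1] Wang, M.; Yang, X.; Yau, S.-T.: {\it Existence of Hermitian metrics with
prescribed Hermitian-Yang-Mills tensors I}, arXiv:2603.10611

[WYY2] Wang, M.; Yang, X.; Yau, S.-T.: {\it Existence of twisted
Hermitian-Einstein metrics on unstable vector bundles}, arXiv:2606.15102

[We] Weinkove, B.: {\it A complex Frobenius theorem, multiplier ideal sheaves and
Hermitian-Einstein metrics on stable bundles}, arXiv:math/0306073

[Wi] Witten, E.: {\it Monopoles and four-manifolds}, Math. Res. Letters 1, 769-796
(1994)

\endgroup
\end{document}
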